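# Group-Strategyproof Cost Sharing for All Subadditive Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cross-monotonic cost shares, the standard tool for group-strategyproof cost sharing, recover only a polynomially small fraction of the cost in set cover and vertex cover games. We show that group-strategyproofness itself is not the obstacle. Every monotone subadditive cost function has a deterministic group-strategyproof mechanism that never overcharges and recovers a √2−1 fraction of the cost. For unweighted set cover the optimal fraction is exactly 1/2. Economic efficiency behaves differently: for vertex cover on ν vertices, the best social-cost approximation of a group-strategyproof mechanism is Θ(ν^{1/3}), with no budget constraint imposed. The results build on the fence monotonicity of Pountourakis and Vidali.

## 1. Introduction

### 1.1 The model

There are players N = {1,…,n} and a cost function C: 2^N → ℝ≥0 with C(∅) = 0. We assume that C is monotone and *subadditive*: C(A∪B) ≤ C(A) + C(B). Write c_i = C({i}).

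A deterministic mechanism maps bids b ∈ ℝⁿ to a served set and payments. We make the standard assumptions, as in [PV12]:

- An unserved player pays 0.
- A served player i pays between 0 and b_i. In particular, a negative bid declines service.
- Each player has a bid that guarantees her service.

A player's utility is her value v_i minus her payment if she is served, and 0 otherwise. The mechanism is **group-strategyproof (GSP)** if no coalition can misreport so that all its members weakly gain and one strictly gains. It is *weakly* GSP if no coalition can make all its members strictly gain.

Let S be the served set and R the total payment. The mechanism is:

- **α-budget-balanced** if αC(S) ≤ R ≤ C(S) always holds;
- **subsidy-free** if no T ⊆ S ever pays more than C(T) in total;
- **ρ-approximate** if, at every truthful profile v ≥ 0, the *social cost* C(S) + Σ_{i∉S} v_i is at most ρ times its minimum over all sets [RS09].

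In *set cover*, the players are elements and C(S) is the least cost of covering S. In *vertex cover*, the players are the edges of a simple graph. "Unweighted" means that every set, or every vertex, costs 1.

### 1.2 Previous results

Cost shares are *cross-monotonic* if nobody's price rises when more players are served. Such shares give a GSP mechanism, the *Moulin mechanism*, which serves the largest set whose members can all afford their shares. For submodular costs this achieves exact budget balance [M99, MS01].

Immorlica, Mahdian and Mirrokni [IMM08] established the limits of this method. In the worst case it recovers an O(1/|S|) fraction of the cost for set cover and an O(|S|^{−1/3}) fraction for vertex cover. For metric facility location the limit is 1/3, which is attained in [PT03].

Much less was known about general GSP mechanisms.

- Bleischwitz, Monien, Schoppmann and Tiemann [BMST07] obtained constant budget balance for subadditive costs that depend only on |S|.
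- Pountourakis and Vidali [PV12] characterized all GSP mechanisms. They ruled out constant budget balance for a family of costs that are neither monotone nor subadditive.
- Immorlica and Pountourakis [IP12] obtained exact budget balance for edge cover. They also gave a set cover instance on which no GSP mechanism recovers more than **18/19** of the cost.

To my knowledge, it remained open whether any constant fraction can be recovered for set cover or vertex cover. (The right to decline service matters here. Without it, [IMM08] give a degenerate mechanism that serves uninterested players and bills one player for all of them.)

For efficiency, Mehta, Roughgarden and Sundararajan [MRS09] gave a *weakly* GSP mechanism for vertex cover that is 1/2-budget-balanced and O(log n)-approximate. Polynomial lower bounds were known for Moulin mechanisms [IMM08, RS09]. The best lower bound I know that covers all GSP mechanisms for vertex cover is Ω(log n), and it assumes cost recovery [DMRS18].

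### 1.3 New results

**Theorem 1.** Let C be monotone and subadditive.

**(a)** There is a (√2−1)-budget-balanced GSP mechanism.

**(b)** There is a GSP mechanism with R ≤ C(S) such that, whenever μ = max_{i∈S} c_i is positive,

$$R\ge\mu\qquad\text{and}\qquad R>C(S)-2\mu .$$

Both mechanisms run in polynomial time using at most 2n evaluations of C.

Part (a) replaces polynomially small guarantees by a constant, and it also exceeds the 1/3 barrier for facility location. Section 2.3 treats costs that are hard to evaluate.

**Theorem 2.** Every unweighted set cover instance has a 1/2-budget-balanced GSP mechanism. For every α > 1/2, some unweighted set cover instance has no α-budget-balanced GSP mechanism.

**Theorem 3.** Consider unweighted vertex cover, in the worst case over graphs on ν vertices.

**(a)** The best approximation factor of a GSP mechanism, with no budget constraint, is Θ(ν^{1/3}).

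**(b)** The best budget-balance factor of a subsidy-free GSP mechanism is Θ(ν^{−1/2}).

In terms of the number of players, (a) gives a lower bound of Ω(n^{1/6}). So the guarantee of [MRS09] cannot be achieved by any GSP mechanism. Part (b) shows that the subsidies used in Theorem 1 are unavoidable.

### 1.4 The idea

The central insight of [PV12] is that GSP does not require monotone prices. It constrains the *minimum* price of each player over an interval L ⊆ S ⊆ U of outcomes. These minima must be attainable simultaneously. Moreover, one player may *harm* another, meaning raise her price, only if the harming player is at her own minimum price.

We use this in three ways. Section 2 builds mechanisms in which only players who pay zero do harm. Section 3 combines the restrictions on harm with Ramsey theory. Section 4 extends simultaneous attainability from prices to utilities at arbitrary bids.

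## 2. Stopping mechanisms

For a set D of players, write D_{<i}, D_{>i} and D_{≥i} for its members with the indicated indices.

### 2.1 The construction

A *stopping mechanism* has two ingredients.

- **Prices** q_i(A) > 0 for A ⊆ N_{<i}, which do not increase as A grows.
- **Tests** F_i(A,B), true or false, for A ⊆ N_{<i} and B ⊆ N_{>i}.

Whenever both sides are defined, the tests must satisfy

$$F_i(A,B),\quad i\le j,\quad A\subseteq A',\quad B'\subseteq B\quad\Longrightarrow\quad F_j(A',B').\tag{1}$$

> **Mechanism.** Let D = {i : b_i > 0} and A = ∅. Visit the players i ∈ D in increasing order.
>
> 1. If F_i(A, D_{>i}) holds, serve all of D_{≥i} for free and stop.
> 2. Otherwise, if b_i ≥ q_i(A), serve i at price q_i(A) and add her to A.
>
> Nobody else is served.

The three standard assumptions hold, since bidding q_i(∅) guarantees service. Fixed orders and two price levels also appear in [M99, BMST07]. The essential new ingredient is the look-ahead test satisfying (1).

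**Lemma 4.** Every stopping mechanism is GSP.

*Proof.* Let v be the true values. Let b be a report under which every player who lies weakly gains. Then every player has nonnegative true utility under b. We show that nobody strictly gains.

In the run on v, let D be the positive bidders, P the paying players, and t the index at which the test succeeds. Put t = n+1 if it never does. Define D′, P′ and t′ likewise for b.

*Step 1: P′_{<t} ⊆ P.* Take j ∈ P′ with j < t, and assume inductively that P′_{<j} ⊆ P_{<j}. Her utility is nonnegative, so

$$v_j\ge q_j(P'_{<j})\ge q_j(P_{<j})>0 .$$

Hence j is offered a price in the truthful run and accepts it.

*Step 2: D_{≥t} ⊆ D′.* A player in D_{≥t} has positive truthful utility. She would lose it by reporting a nonpositive bid.

*Step 3: every member of D_{<t} is smaller than t′.* Otherwise ℓ = max D_{<t} satisfies ℓ ≥ t′. The test F_{t′}(P′, D′_{>t′}) holds. Step 1 gives P′ ⊆ P_{<ℓ}, and Step 2 gives D_{>ℓ} = D_{≥t} ⊆ D′_{>t′}. By (1), F_ℓ(P_{<ℓ}, D_{>ℓ}) holds. This contradicts ℓ < t.

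Now a player outside D has nonpositive value and cannot gain. A player in D_{≥t} is already served for free. A player i ∈ D_{<t} has truthful utility max{0, v_i − q_i(P_{<i})}. If she is served under b, then by Steps 3 and 1 she pays q_i(P′_{<i}) ≥ q_i(P_{<i}). So she does not gain either. ∎

**Lemma 5.** In any run, let P be the paying players and Q the players served for free.

1. If Q ≠ ∅ and t = min Q, then F_t(P, Q∖{t}) is true.
2. If P ≠ ∅ and i = max P, then F_i(P∖{i}, Q) is false.

*Proof.* The first statement is the stopping condition. For the second, let ℓ ≥ i be the last visited player whose test failed. That test was F_ℓ(P_{<ℓ}, Q), and P∖{i} ⊆ P_{<ℓ}. Apply (1). ∎

### 2.2 Proof of Theorem 1

A player with c_i = 0 never affects the cost. Serve such players for free when they bid positively, and otherwise ignore them. Number the remaining players so that c_1 ≥ c_2 ≥ … > 0.

Write c(A) = Σ_{i∈A} c_i and μ(A) = max_{i∈A} c_i, with μ(∅) = 0. Adding a player j to a set raises its cost by at most c_j. Therefore

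$$c(A)-C(A\cup B)\ \text{ is nondecreasing in } A\text{ and nonincreasing in }B.\tag{2}$$

Below, S = P ∪ Q is the served set.

**Part (a).** Let α = √2−1, so that 1/α = 2+α. Set q_i(∅) = c_i, and q_i(A) = αc_i for A ≠ ∅. The first payer has the largest stand-alone cost, so a set A of payers pays

$$W(A)=\alpha\,c(A)+(1-\alpha)\,\mu(A).$$

Use the test

$$F_i(A,B):\qquad W(A)\ge\alpha\bigl(C(A\cup B)+c_i\bigr).$$

Condition (1) follows from (2) and the ordering of the c_i. So the mechanism is GSP.

*Cost recovery.* If Q = ∅, then R ≥ αc(S) ≥ αC(S). Otherwise Lemma 5(1) gives R ≥ α(C(S∖{t}) + c_t) ≥ αC(S).

*No overcharging.* If |P| ≤ 1, then R = C(P) ≤ C(S). Otherwise let i = max P and A = P∖{i}. Then W(A) ≥ μ(A) ≥ c_i, and Lemma 5(2) gives

$$C(S)\ge C(A\cup Q)>(2+\alpha)W(A)-c_i\ge W(A)+\alpha c_i=R .$$

**Part (b).** Set q_i(A) = c_i and use the test

$$F_i(A,B):\qquad c(A)+\mu(A)>C(A\cup B).$$

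Again (1) follows from (2). The test fails when A = ∅. So the first served player pays, and R ≥ μ(P) = μ(S).

If Q = ∅, then R = c(S) ≥ C(S). Otherwise Lemma 5(1) gives

$$C(S)\le C(S\setminus\{t\})+c_t<R+2\mu(S).$$

If |P| ≤ 1, there is no overcharging. Otherwise, with i and A as in part (a), Lemma 5(2) gives

$$R=c(A)+c_i\le c(A)+\mu(A)\le C(A\cup Q)\le C(S).$$

Each mechanism evaluates C on the n singletons and once per visited player. ∎

### 2.3 Consequences

**The positive half of Theorem 2.** In unweighted set cover, every c_i equals 1, and both R and C(S) are integers in part (b). Hence, for S ≠ ∅,

$$R\ge\max\{1,\ C(S)-1\}\ge C(S)/2 .$$

**Polynomial time for NP-hard problems.** Suppose f ≤ C is monotone, subadditive and computable in polynomial time. Suppose also that a solution for S of cost at most γf(S) can be built in polynomial time. Apply Theorem 1(a) to f. The resulting GSP mechanism never charges more than C(S), and it recovers a (√2−1)/γ fraction of the cost of the solution it builds.

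The usual covering linear programs provide such an f. They are subadditive because the coordinatewise maximum of solutions for A and B is feasible for A∪B. This gives polynomial-time factors of:

- (√2−1)/2 for weighted vertex cover;
- (√2−1)/2 for edge-connectivity survivable network design, using [J01];
- (√2−1)/(1+ln n) for weighted set cover.

The last factor is optimal up to a constant unless P = NP, since a factor α yields a 1/α-approximation algorithm [DS14].

**Removing free riders.** Fix 0 < η < 1. Run the mechanism for (1−η)C on the bids b_i − ηc_i/n, and charge each served player an extra ηc_i/n. This translation preserves GSP, and the extra charges total at most ηC(S). Every served player with c_i > 0 now pays something, and the budget-balance factor is multiplied by 1−η.

## 3. One half is optimal

### 3.1 Three rules about harm

We use the necessity direction of the characterization in [PV12].

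**Theorem (Pountourakis–Vidali).** In a GSP mechanism, the payment of player i is a function ξ(i,S) of the served set S. For L ⊆ U and i ∈ U, put

$$\xi^*(i)=\min\{\xi(i,S): L\subseteq S\subseteq U,\ i\in S\}.$$

Then the following hold.

- **(a)** Some S with L ⊆ S ⊆ U has ξ(i,S) = ξ\*(i) for all i ∈ S.
- **(b)** Each j ∈ U∖L belongs to some S with L ⊆ S ⊆ U and ξ(i,S) = ξ\*(i) for all i ∈ S∖L.
- **(c)** If i ∈ D ⊂ U and ξ(i,D) < ξ\*(i), then some nonempty T ⊆ L∖D has ξ(j, D∪T) = ξ\*(j) for all j ∈ T.

Every set is served at some bid vector, so budget balance constrains ξ on every set.

Write S−j for S∖{j}. For distinct i, j ∈ S, say that j **harms** i in S if ξ(i,S) > ξ(i,S−j). Say that j **helps** i if ξ(i,S) < ξ(i,S−j).

**Lemma 6.** For distinct i, j, p ∈ S:

- **(R1)** Player j cannot both harm someone and help someone in S.
- **(R2)** If j harms i in S, then ξ(j,S) = ξ(j,S−i).
- **(R3)** If ξ(i,S−j) < min{ξ(i,S), ξ(i,S−p)}, then ξ(j,S) ≤ ξ(j,S−p).

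Rule (R1) is the semi-cross-monotonicity of [IMM08], and (R2) appears in [PV12].

*Proof.* Take U = S throughout. Rule (R1) is (a) with L = S−j.

For (R2), apply (b) to j with L = S∖{i,j}. The resulting set is not S, because i does not pay her minimum there. So it is S−i, and ξ(j,S−i) ≤ ξ(j,S). Next apply (c) with L = S−i and D = S−j. The only choice is T = {j}, which gives the reverse inequality.

For (R3), apply (c) with L = S−p and D = S−j. Again T = {j}. ∎

Each rule says that certain strict inequalities imply certain weak ones. Hence the rules are preserved under pointwise limits of prices.

### 3.2 Making the prices uniform

Suppose, for a contradiction, that every unweighted set cover instance has a GSP mechanism with budget-balance factor (1+ε)/2, where 0 < ε ≤ 1. Fix an integer m > 4/ε and put k = 3m−1.

A (k+1)-uniform hypergraph defines a set cover instance. The players are its vertices, and the available sets are those containing no hyperedge. Call these sets *independent*. Any set of at most k+2 players splits into two sets of size at most k, so it costs at most 2. For |S| ≤ k+2, the total payment R(S) therefore satisfies

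$$R(S)\le1\ \text{ if $S$ is independent},\qquad 1+\varepsilon\le R(S)\le2\ \text{ otherwise.}\tag{3}$$

We use the following induced Ramsey theorem.

**Theorem ([NR77], [AH78]).** Let A and B be finite r-uniform hypergraphs with linearly ordered vertices, and let q ≥ 1. There is a finite ordered r-uniform hypergraph Z with the following property. For every q-colouring of the induced ordered copies of A in Z, some induced ordered copy of B has all its copies of A in one colour.

The *price vector* of a set lists the payments of its members in increasing order of the players.

**Lemma 7.** There are vectors x ∈ ℝ^k and y, z ∈ ℝ^{k+1} with the following property. Every (k+1)-uniform hypergraph on {1,…,k+2} has nonnegative prices on its vertex subsets that satisfy (3) and (R1)–(R3), and in which:

- every k-set has price vector x;
- every hyperedge has price vector y;
- every independent (k+1)-set has price vector z.

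*Proof.* Let B be an ordered disjoint union of all (k+1)-uniform hypergraphs on {1,…,k+2}. Fix η > 0 and divide [0,2] into finitely many intervals of length at most η. We will colour a set of size k or k+1 by the list of intervals containing its prices.

Apply the Ramsey theorem three times in succession, once for each of the three types of set in the statement. This gives a hypergraph Z. Colour it using the assumed mechanism for its set cover instance. We obtain a copy of B in which price vectors of the same type differ by at most η in each coordinate.

Now let η → 0. The prices on subsets of B of size at most k+2 lie in a fixed compact cube, so a subsequence converges. The limit satisfies (3) and (R1)–(R3), and has one price vector for each type. ∎

The conclusion of Lemma 7 remains true if x, y and z are all reversed, since we may reverse the order of the vertices. By (3),

$$\sum_r x_r\le1,\qquad \sum_r z_r\le1,\qquad 1+\varepsilon\le\sum_r y_r\le2 .$$

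### 3.3 The contradiction

**Step 1: the shape of y.** Identify a hyperedge with its positions 1,…,3m. Some h with m < h ≤ 2m has y_h ≤ 2/m < ε. The other players pay more than 1 in total when h is present, and at most 1 when she is absent. So h harms some player a. After reversing the order if necessary, a < h.

Deleting a later player leaves a in position a. Thus y_a > x_a, and *every* r > a harms a. Rule (R2) gives y_r = x_{r−1} for all r > a. Rule (R1), applied to player k+1, gives y_r ≥ x_r for all r ≤ k. Together these yield

$$y_a>y_{a+1}\ge y_{a+2}\ge\dots\ge y_{k+1}.$$

Put τ = y_{k+1}. Then τ ≤ y_h ≤ 2/m, so 2τ < ε. Let t be the last index with y_t > τ. Then a ≤ t ≤ k, and

$$y_r=\tau\quad(t<r\le k+1),\qquad x_r=\tau\quad(t\le r\le k).\tag{4}$$

**Step 2: a bound on z.** We claim that

$$\sum_{r\le t}z_r+(k-t)\tau\le1.\tag{5}$$

Apply (R1) to the last player of an independent (k+1)-set. Either z_r ≤ x_r for all r ≤ k, or z_r ≥ x_r for all r ≤ k. By (4), the left side of (5) is at most Σx_r in the first case and at most Σz_r in the second. This proves (5).

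It follows that y_i > z_i for some i ≤ t. Otherwise (4) and (5) would give Σy_r ≤ 1+τ < 1+ε. Fix such an i.

**Step 3: one more player.** Let S = {1,…,k+2}, j = t+1 and p = k+2. Consider the hypergraph in which every (k+1)-subset of S except S−j is a hyperedge. Let w_r = ξ(r,S). Lemma 7 gives

$$\xi(r,S-j)=z_r\ \text{ and }\ \xi(j,S-r)=y_t\quad(r\le t),\qquad \xi(r,S-p)=y_r\quad(r\le k+1).$$

Suppose that w_i ≥ y_i. Then ξ(i,S−j) = z_i < min{w_i, y_i}. Rule (R2) gives w_j = y_t > τ, whereas (R3) gives w_j ≤ y_j = τ. This is impossible.

Hence w_i < y_i, which means that p helps i. By (R1), w_r ≤ y_r for all r ≤ k+1. In particular,

$$w_r\le\tau\qquad(t<r\le k+1).$$

For every r ≤ t we now have w_j ≤ τ < y_t = ξ(j,S−r). This has two consequences.

- By (R2), j does not harm r. So w_r ≤ z_r for all r ≤ t.
- Player 1 helps j. So (R1) gives w_p ≤ ξ(p,S−1) = y_{k+1} = τ.

Summing these bounds and using (5),

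$$R(S)\le\sum_{r\le t}z_r+(k+2-t)\tau\le1+2\tau<1+\varepsilon .$$

But S contains a hyperedge, so this contradicts (3). Theorem 2 follows. ∎

## 4. Efficiency and subsidies

In this section all bids are nonnegative. Let u_i(b) be the utility of i when b is both the true and the reported profile.

### 4.1 Simultaneous help

The next lemma extends fence condition (a). Whatever a group of players can do for each outsider separately, it can do for all outsiders at once.

**Lemma 8.** Fix a GSP mechanism, a set H of players, and bids v for the players outside H. There are bids h for H such that

$$u_i(h,v)\ge u_i(h',v)\qquad\text{for all } i\notin H\text{ and all bids }h'\text{ of }H.$$

*Proof.* First let H = {j}. By strategyproofness, j pays the same amount θ(v) at every bid at which she is served. If her true value is θ(v), every report gives her utility 0. So no report of hers can benefit another player i, since {i,j} would then be a successful coalition. Thus h = θ(v) works.

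Define a mechanism for the players other than j by inserting the bid θ(v) for j at each profile v. It satisfies the standard assumptions, and we claim that it is GSP.

Suppose that a coalition K deviates successfully from v to b in the new mechanism. Consider the true profile (θ(b), v) in the original mechanism. By the first paragraph, the members of K are no better off there than at (θ(v), v). Their deviation produces the profile (θ(b), b). So it also succeeds in the original mechanism, a contradiction.

For general H, choose j ∈ H and apply induction to H∖{j} in the new mechanism. Then insert the bid θ for j. The result is optimal because, at any profile, replacing the bid of j by θ weakly benefits every other player. ∎

### 4.2 Hiding a matching

Consider vertex cover on the complete bipartite graph K_{m,m}. Fix δ > 0 and an integer s with 1 ≤ s ≤ m.

A *configuration* (X,Y) consists of a star X with s edges and a matching Y that shares no vertex with X. Call e ∈ X *helpable* if u_e > 0 at some profile in which:

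- e and all edges of Y bid δ;
- all edges outside X∪Y bid 0.

The bids of X∖{e} are unrestricted.

**Lemma 9.** Suppose the mechanism is GSP and, in every configuration, at least half of X is helpable. Put ℓ = m−s+1. Then there are a matching M of size ℓ and a disjoint edge set H with C(H) ≤ s−1, together with a profile such that:

- the edges of M bid δ, and the edges outside H∪M bid 0;
- at least ℓ/2 edges of M are served.

*Proof.* We use a random star-and-matching construction of the kind in [IMM08]. Fix ℓ left vertices and let M be a uniformly random matching of them into the right side. Let H consist of all edges from these left vertices to the s−1 unmatched right vertices. Then C(H) ≤ s−1.

Fix one of the ℓ left vertices, and let e be its edge in M. Put Y = M∖{e}. Let X be the star from this vertex to the s right vertices not covered by Y. Conditional on Y, the edge e is uniform in X. So it is helpable with probability at least 1/2.

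Choose M so that at least ℓ/2 of its edges are helpable in their configurations. In each such configuration, X∖{e} ⊆ H. Now fix the bids outside H to be δ on M and 0 elsewhere. Each helpable edge has positive utility for some bids of H. By Lemma 8, a single choice of bids for H gives all of them positive utility. ∎

### 4.3 Proof of Theorem 3(a)

**Lower bound.** Take a ρ-approximate GSP mechanism for K_{m,m}, where ρ ≥ 1. We show that m ≤ 160ρ³. Put δ = 1/(4ρ) and s = ⌈32ρ²⌉. If m < s we are done, so assume m ≥ s.

We use the following observation.

> (∗) If some players with zero utility lower their bids, then nobody's true utility increases.

Indeed, those players pay at most their new bids, so they do not lose. They could therefore form a successful coalition with anyone who gains.

Fix a configuration (X,Y). For P ⊆ Y, let v^P be the profile equal to δ on X∪P and 0 elsewhere. Choose an inclusion-minimal P such that

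$$u_e(v^P)\le u_e(v^Y)\quad\text{for all }e\in X .$$

Every member of P has positive utility at v^P, because otherwise (∗) would let us remove her from P. So the matching P is served, at cost at least |P|. Serving only X has social cost 1 + δ|P|. Hence |P| ≤ ρ(1+δ|P|), which gives δ|P| ≤ 1/3.

Let Z = {e ∈ X : u_e(v^Y) = 0}. Every edge of X∖Z is helpable, and the edges of Z also have zero utility at v^P.

Starting from v^P, lower the bids of Z to δ/2. No edge of Z is then served, since a served edge would gain, contrary to (∗). Regard the new profile as truthful. The mechanism's social cost is at least |Z|δ/2, while serving X has social cost at most 2. Therefore

$$|Z|\le 4\rho/\delta=16\rho^2\le s/2 .$$

So Lemma 9 applies. At the profile it provides, the served set costs at least ℓ/2. Serving only H has social cost at most s−1+δℓ. Thus

$$\ell/2\le\rho(s-1)+\ell/4 .$$

Hence ℓ ≤ 4ρ(s−1), and m = ℓ+s−1 ≤ 5ρ(s−1) ≤ 160ρ³. Taking m = ⌊ν/2⌋ gives ρ = Ω(ν^{1/3}).

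**Upper bound.** Put r = ν^{1/3}. Call a vertex *heavy* in an edge set S if its degree in S is at least r². Charge an edge 1/r² if it has a heavy endpoint, and 1/r otherwise. These shares are cross-monotonic, so their Moulin mechanism is GSP. Its output S contains every set whose members can all afford their shares.

The optimal social cost equals |K| + λ for some vertex set K, where λ is the total value of the edges that avoid K.

*Lost value.* Every unserved edge has value below 1/r. At any vertex, fewer than r² unserved edges have value at least 1/r², since otherwise they would form an affordable star. So the unserved value at a vertex is at most r + ν/r² = 2r. The total unserved value is therefore at most 2r|K| + λ.

*Service cost.* If |K| ≥ r²/2, then C(S) ≤ ν ≤ 2r|K|. Otherwise each heavy vertex outside K has at least r²/2 served edges that avoid K, and these have total value at least 1/2. An edge has two endpoints, so there are at most 4λ such vertices. Also, at most rλ served edges avoid both K and the heavy vertices. Hence C(S) ≤ |K| + (4+r)λ.

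In both cases the social cost is at most 6r(|K|+λ). ∎

### 4.4 Proof of Theorem 3(b)

Take a subsidy-free, α-budget-balanced GSP mechanism for K_{m,m}, where 0 < α ≤ 1. We show that m ≤ 40/α². Put δ = α/4 and s = ⌈8/α⌉. Again we may assume m ≥ s.

Fix a configuration (X,Y). Let the edges of X submit bids that guarantee service, let Y bid δ, and let everyone else bid 0. The edges of X pay at most C(X) = 1 in total. So at most 1/δ ≤ s/2 of them pay δ or more. By strategyproofness, any other edge of X has positive utility when her value and bid alone are changed to δ. Such an edge is helpable.

At the profile given by Lemma 9, the cost is at least ℓ/2. By subsidy-freeness, the revenue is at most C(H) + δℓ. Thus

$$\alpha\ell/2\le s-1+\alpha\ell/4 .$$

Hence m = ℓ+s−1 ≤ (4/α+1)(s−1) ≤ 40/α².

The matching mechanism uses the degree-based shares of [IMM08]; we include the short analysis. Charge the edge ab the amount 1/max{deg_S(a), deg_S(b)}. These shares are cross-monotonic. The edges at any vertex pay at most 1 in total, so the shares are subsidy-free.

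Cover S by taking every vertex of degree at least √ν, plus one endpoint of each remaining edge. The edges at each vertex of the first kind pay at least 1/√ν in total, and so does each remaining edge. No payment is counted more than twice. Therefore C(S) ≤ 2√ν·R. ∎

## 5. What remains open

For arbitrary monotone subadditive costs, Theorems 1 and 2 place the optimal budget-balance factor in [√2−1, 1/2]. I have not determined its exact value. The instances in Theorem 2 come from a Ramsey theorem and are very large. They also leave open the exact constants for vertex cover and metric facility location.
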